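\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\title[Smooth topomorphic extensions of arbitrary rotations]{Smooth finite-to-one topomorphic extensions of arbitrary irrational rotations with discrete, singular continuous or Lebesgue spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haupt and J\"ager constructed strictly ergodic smooth skew products on the two-torus which are measure-theoretically $m$-to-one over their maximal equicontinuous factor. In their examples, this factor is a Liouvillean rotation and the remaining spectrum is singular continuous. We remove both restrictions. For every irrational rotation and every $m\geq2$, the remaining spectrum of a $\cC^\infty$-example can be discrete, singular continuous or countable Lebesgue. In the singular continuous case, the examples are real-analytic.

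Over Diophantine rotations, the isomorphism type can be prescribed as well. Every ergodic cyclic extension whose cocycle has a suitable power of the logarithm as a modulus of continuity in measure has a smooth model of this kind. For small powers, this is false.\medskip

\noindent{\em 2020 Mathematics Subject Classification.} 37B05 (primary), 37A30, 37C05 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

A natural way to measure how far a minimal system is from a group rotation is to look at the factor map onto its maximal equicontinuous factor (MEF). By a theorem of Downarowicz and Glasner \cite{DG}, the system is mean equicontinuous precisely when it is uniquely ergodic and this map is a measure-theoretic isomorphism. The next level consists of the finite-to-one topomorphic extensions, for which the map is finite-to-one on a set of full measure. These have been linked to multivariate forms of mean equicontinuity \cite{BHJ,Liu}, and new strictly ergodic finite extensions of subshifts have recently been obtained in \cite{KJ}. We ask which extensions of this kind occur in smooth dynamics.

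Let $\lambda$ be the Lebesgue measure on $\T^1=\R/\Z$, let $\alpha\in\R$ be irrational and $R_\alpha(x)=x+\alpha$. We call a homeomorphism $\varphi(x,y)=(x+\alpha,\varphi_x(y))$ of $\T^2$ an {\em $m$:$1$-topomorphic skew product over $R_\alpha$} if it is strictly ergodic, the first coordinate is the factor map onto its MEF, and its invariant measure is
\[
\mu=\frac1m\sum_{j=1}^m(\Id\times\gamma_j)_*\lambda
\]
with measurable $\gamma_j:\T^1\to\T^1$ that are pairwise distinct almost everywhere. All fibres over the MEF are circles, so $\varphi$ is not almost automorphic. The {\em additional spectrum} of $\varphi$ is the spectrum of its Koopman operator on the orthogonal complement of the functions of $x$.

For $m=1$, continuous examples can be found in \cite{BCL,DG}. Haupt and J\"ager \cite[Theorem 1.2]{HJ} used the Anosov-Katok method \cite{AK} to obtain, for every $m$, examples of class $\cC^\infty$ which are totally strictly ergodic (all non-zero iterates are strictly ergodic). Their rotation number is a Liouville number produced by the construction, and their additional spectrum is singular continuous. Both features come from fast periodic approximation. Our main result shows that neither is necessary.

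\begin{thm}\label{t.main}
Let $\alpha$ be any irrational number and $m\geq2$. Each of the following is satisfied by some totally strictly ergodic $m$:$1$-topomorphic skew product $\varphi$ over $R_\alpha$.
\begin{itemize}
\item[(a)] $\varphi$ is a real-analytic diffeomorphism with purely singular continuous additional spectrum.
\item[(b)] $\varphi$ is a $\cC^\infty$-diffeomorphism that is measure-theoretically isomorphic to $R_{\alpha/m}$. Thus, its additional spectrum is discrete, and none of the additional eigenfunctions is continuous.
\item[(c)] $\varphi$ is a $\cC^\infty$-diffeomorphism whose additional spectrum is Lebesgue of infinite multiplicity.
\end{itemize}
\end{thm}

For $m=2$, Helson's purity law \cite{H} shows that the additional spectrum is always purely discrete, purely singular continuous or Lebesgue, so that all possible types occur. In the measurable category, two-point extensions with a Lebesgue component go back to Helson and Parry \cite{HP} and to Mathew and Nadkarni \cite{MN}. The point of (c) is that such extensions have strictly ergodic smooth models, however well or badly $\alpha$ is approximated by rationals.

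One may go further and try to prescribe the extension itself. Orientation-preserving fibre maps respect the cyclic order of the points $\gamma_j(x)$. In this case, $(\varphi,\mu)$ is isomorphic {\em over the base}, that is, by a map preserving $x$, to a cyclic extension
\[
R_{\psi,m}:\T^1\times\Z_m\to\T^1\times\Z_m\ ,\quad (x,j)\mapsto(x+\alpha,j+\psi(x))\ .
\]
Here $\Z_m=\Z/m\Z$, the measure is the Haar measure, and the {\em cocycle} $\psi:\T^1\to\Z$ is measurable. We call $\psi$ {\em $a$-regular} if
\[
\lambda\{x\mid\psi(x+t)\neq\psi(x)\}=O\big(|\log|t||^{-a}\big)\quad\text{as }t\to0\ .
\]
Step functions, such as those studied by Veech \cite{V}, are $a$-regular for every $a>0$. We call $\alpha$ {\em Diophantine} if $|q\alpha-p|\geq c|q|^{-\tau}$ for some $c,\tau>0$ and all integers $p$ and $q\neq0$.

\begin{thm}\label{t.prescribed}
Let $\alpha$ be Diophantine and $m\geq2$.
\begin{itemize}
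\item[(a)] There is $a=a(\alpha)>0$ such that every ergodic $R_{\psi,m}$ with an $a$-regular cocycle is isomorphic over the base to an $m$:$1$-topomorphic skew product which is a $\cC^\infty$-diffeomorphism.
\item[(b)] There is an ergodic $R_{\psi,m}$ with a $\frac13$-regular cocycle which is not isomorphic over the base to any Lipschitz skew product homeomorphism of $\T^2$, with any invariant measure.
\end{itemize}
\end{thm}

We do not determine the critical exponent in Theorem~\ref{t.prescribed}. We also leave open whether parts (b) and (c) of Theorem~\ref{t.main} hold in the real-analytic class.

Following \cite{HJ}, we obtain our examples as $m$-fold lifts of isomorphic extensions. Theorem~\ref{t.main}(a) is the easy part. It combines a category argument in the style of \cite{GW,DG} with the resonances used in the fibred Anosov-Katok method \cite{KXZ}. The other examples are limits of $\SL$-valued coboundaries, as in \cite{BCL}. However, we need to change the dynamics substantially and at very small spatial scales in each step. We therefore make the $n$-th conjugacy strongly hyperbolic on certain small sets, called gates. At a gate, a unipotent perturbation of size one in the new coordinates is extremely small in the original ones, and finitely many gates suffice to produce any element of a bounded subset of the group. That hyperbolicity lets $\cC^\infty$-small perturbations have a large effect is familiar from the work of Wang and You \cite{WY}, which builds on that of Young \cite{Y}. Theorem~\ref{t.prescribed}(b) is a slow entropy argument in the spirit of Katok and Thouvenot \cite{KT}.\medskip

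\noindent{\em Structure of the article:} Section~\ref{s.prelim} collects basic facts on cyclic extensions and projective skew products, and Section~\ref{s.analytic} treats the real-analytic case. The main construction is carried out in Section~\ref{s.criterion} and yields a criterion for the smooth realisability of a cocycle. We use it to complete the proof of Theorem~\ref{t.main} in Section~\ref{s.spectra}. Theorem~\ref{t.prescribed} is proved in Section~\ref{s.prescribed}.

\section{Preliminaries}\label{s.prelim}

We fix an irrational $\alpha$ and write $e(t)=\exp(2\pi it)$. By $\{t\}$, $\|t\|$ and $\rd t=\lfloor t+1/2\rfloor$ we denote the fractional part, the distance to $\Z$ and the nearest integer.

\subsection{Cyclic extensions}
The Koopman operator of $R_{\psi,m}$ preserves the spaces of functions $f(x)e(lj/m)$, and is thus the direct sum of the operators
\[
V_lf=e(l\psi/m)\cdot f\circ R_\alpha\quad\text{on }L^2(\lambda),\qquad l=0,\ldots,m-1\ .
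\]
The additional spectrum is that of $V_1,\ldots,V_{m-1}$. Two cocycles are {\em cohomologous} if they differ by $g\circ R_\alpha-g$ with measurable $g:\T^1\to\Z$. If this holds modulo $m$, the extensions are isomorphic over the base and the respective $V_l$ are unitarily equivalent. We let $\psi^{(k)}=\sum_{i=0}^{k-1}\psi\circ R_\alpha^i$.

If $g_n:\T^1\to\Z$ are measurable and $\sum_n\lambda\{g_n\circ R_\alpha\neq g_n\}<\infty$, then
\begin{equation}\label{e.cocycle}
\psi=\sum_n\,(g_n\circ R_\alpha-g_n)
\end{equation}
is almost surely a finite sum, by the Borel-Cantelli Lemma. For the same reason, the cohomology class of $\psi$ does not change if we modify the $g_n$ on sets of summable measure. Nor does it change if we omit finitely many terms.

\subsection{Projective skew products and their lifts}
Let $G$ be the universal cover of $\SL$ and $\mathfrak g$ its Lie algebra. Identifying $y\in\T^1$ with the line through $(\cos\pi y,\sin\pi y)$, we let $G$ act on $\R$ by lifts of projective maps. It contains the translations $T_t(y)=y+t$, and $T_1$ is central. It also contains the one-parameter group $D_s$ that covers $\mathrm{diag}(e^{s/2},e^{-s/2})$. This group fixes $\frac12\Z$ pointwise, and $\tan\pi D_s(y)=e^{-s}\tan\pi y$ gives
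\begin{equation}\label{e.contraction}
|D_s(y)-\rd y|\leq e^{-s}/\|y-1/2\|\ .
\end{equation}
Norms of $G$-valued maps always refer to the corresponding matrices. The Lipschitz constant of $H\in G$ on $\R$ is at most the square of its norm.

Given a continuous map $A:\T^1\to G$, we consider the homeomorphism
\[
\varphi_{A,m}(x,y)=(x+\alpha,A(x)y)\quad\text{of }\T^1\times\R/m\Z\ .
\]
After rescaling $y$, this is a skew product on $\T^2$. We say that $A$ {\em realises} the cocycle $\psi$ if $\varphi_{A,1}$ is strictly ergodic and there is a measurable $\gamma:\T^1\to\R$ with
\[
A(x)\gamma(x)=\gamma(x+\alpha)+\psi(x)\quad\text{for almost every }x\ .
\]
This property depends only on the cohomology class of $\psi$.

\begin{lem}\label{l.lift}
Suppose that $A$ realises $\psi$ and $R_{\psi,m}$ is ergodic. Then $\varphi_{A,m}$ is an $m$:$1$-topomorphic skew product and is isomorphic to $R_{\psi,m}$ over the base. If no root of unity other than $1$ is an eigenvalue, it is totally strictly ergodic.
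\end{lem}

\begin{proof}
The map $(x,j)\mapsto(x,\gamma(x)+j)$ intertwines $R_{\psi,m}$ and $\varphi=\varphi_{A,m}$. As $\varphi_{A,1}$ is uniquely ergodic, the image of this map carries every $\varphi$-invariant measure $\mu$. The pullback of $\mu$ to $\T^1\times\Z_m$ projects to $\lambda$. It is therefore absolutely continuous, and equals the Haar measure by ergodicity. The support of $\mu$ is invariant under $y\mapsto y+1$ and projects onto $\T^2$. So $\mu$ has full support and $\varphi$ is strictly ergodic.

The MEF of a minimal system is generated by its continuous eigenfunctions. Let $f$ be one, with $|f|=1$ and eigenvalue $\xi$. Then $\prod_{j\in\Z_m}f(x,\gamma(x)+j)$ is an eigenfunction of $R_\alpha$, so $\xi^m=e(k\alpha)$ for some $k\in\Z$. By minimality, $f^me(-kx)$ is constant. Since the fibres are connected, $f$ depends only on $x$.

Under the last assumption, $\mu$ is ergodic for every $\varphi^k$, $k\geq1$. A $\varphi^k$-invariant probability measure $\nu$ satisfies $\frac1k\sum_{i<k}\varphi^i_*\nu=\mu$. Hence $\nu\ll\mu$, and so $\nu=\mu$.
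\end{proof}

\subsection{Products of unipotent elements}
The following elementary fact is the basis of the main construction.

\begin{lem}\label{l.unipotent}
For every ball $\mathcal B\subseteq\mathfrak g$ around $0$, there are $X_i,Y_i\in\mathfrak g$ and smooth real functions $c_i$ near $\overline{\mathcal B}$, $i=1,\ldots,L$, such that $c_i(0)=0$ and, in $G$,
\begin{align}
\exp X&=\exp(c_L(X)X_L)\cdots\exp(c_1(X)X_1)&&(X\in\mathcal B),\label{e.word}\\
\exp(sY_i)\exp(pX_i)\exp(-sY_i)&=\exp(e^{-s}pX_i)&&(s,p\in\R).\label{e.shrink}
\end{align}
\end{lem}

\begin{proof}
Choose a basis of $\mathfrak g$ consisting of nilpotent matrices. The inverse function theorem gives (\ref{e.word}) with $L=3$ near $0$, and the general case follows from $\exp X=(\exp(X/k))^k$. Each $X_i$ is conjugate to a strictly upper triangular matrix, so there is $Y_i$ with $[Y_i,X_i]=-X_i$.
\end{proof}

\section{Real-analytic extensions: Proof of Theorem~\ref{t.main}(a)}\label{s.analytic}

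Let $\mathcal H$ be the group of maps $\R\to G$ generated by the constants and by $x\mapsto T_{2mx}$. For $H\in\mathcal H$ and $\rho\in\R$, the map
\[
A_{H,\rho}(x)=H(x+\alpha)\,T_\rho\,H(x)^{-1}
\]
is $1$-periodic, and its matrix entries are trigonometric polynomials. The homeomorphism $(x,y)\mapsto(x,H(x)y)$ of $\T^1\times\R/m\Z$ conjugates the translation by $(\alpha,\rho)$ to $\varphi_{A_{H,\rho},m}$. Let $\mathcal A$ be the closure of the set of all $A_{H,\rho}$ with respect to uniform convergence in $G$ together with locally uniform convergence of the matrix entries on $\mathbb C$. This is a completely metrisable space of real-analytic maps. Call $\rho$ {\em independent} if $1,\alpha,\rho$ are rationally independent. The $A_{H,\rho}$ with independent $\rho$ are dense in $\mathcal A$.

We claim that a residual set of $A\in\mathcal A$ has the following properties, where $\varphi=\varphi_{A,m}$.
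\begin{itemize}
\item[(i)] $\varphi$ is strictly ergodic.
\item[(ii)] $\varphi^{k_i}\to\Id$ uniformly for some sequence $k_i\to\infty$.
\item[(iii)] $\inf_k\sup\big|\frac1k\sum_{i<k}\xi^{-i}f\circ\varphi^i\big|=0$ whenever $\xi^m\in e(\Z\alpha)$ and $f(x,y)=e(jx+ly/m)$ with $j\in\Z$ and $0<l<m$.
\item[(iv)] $\inf_k\sup_{x,y,y'}\frac1k\sum_{i<k}d\big(\varphi_{A,1}^i(x,y),\varphi_{A,1}^i(x,y')\big)=0$.
\end{itemize}
All four are $G_\delta$-conditions; for (i) this is standard, see \cite[Section 2.5]{HJ}. If $\rho$ is independent, then $A_{H,\rho}$ clearly satisfies (i) and (ii). It also satisfies (iii). Indeed, $f(x,H(x)y)$ is a uniform limit of linear combinations of characters $e(j'x+l'y/m)$ with $l'\equiv l\bmod m$, and their eigenvalues $e(j'\alpha+l'\rho/m)$ under the translation differ from $\xi$.

For (iv), we show that the open set on which the infimum is less than $\eps$ is dense. It suffices to approximate $A_{H,\rho}$ with $\rho=2m(q\alpha-p)$ and $p,q\in\Z$. Let $H'(x)=H(x)T_{2mqx}D_s$. Then $A_{H',-2mp}=A_{H,\rho}$. Hence, for each fixed $s$, the map $A_{H,\rho}$ is a limit of maps $A_{H',\rho'}$ with independent $\rho'$. For these, unique ergodicity of $R_{\rho'}$ bounds the infimum in (iv) by
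\[
2\sup_x\mathrm{Lip}(H(x))\int_0^1\|D_s(y)\|\,dy\ ,
\]
which is less than $\eps$ for large $s$. This proves the claim.

Now let $A$ satisfy (i)--(iv). The factor $\varphi_{A,1}$ of $\varphi$ is strictly ergodic. If $\mu_x$ are the fibre measures of its invariant measure, then $\int\mu_x\times\mu_x\,d\lambda(x)$ is invariant on pairs of points in the same fibre. By (iv), the distance has integral zero, so almost every $\mu_x$ is a point mass. Thus $A$ realises some cocycle $\psi$, and $R_{\psi,m}$ is ergodic by (i).

Let $0<l<m$. If $V_lg=\xi g$ with $g\neq0$, then $|g|$ is constant and $g^m$ is an eigenfunction of $R_\alpha$, so $\xi^m\in e(\Z\alpha)$. By (iii), the corresponding eigenfunction of $\varphi$ is orthogonal to all $e(jx+ly/m)$. This means that $g$ is orthogonal to all $e(jx+l\gamma(x)/m)$, which is impossible. Hence the additional spectrum is continuous. It is singular by (ii) and the Riemann-Lebesgue Lemma. Lemma~\ref{l.lift} completes the proof.\qed

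\section{A criterion for smooth realisability}\label{s.criterion}

\subsection{Scales and statement of the criterion}
Let $K_1=2$. Given $K_n$, Dirichlet's theorem provides integers $p,q$ with $1\leq|q|\leq K_n^4$ and $0<q\alpha-p<K_n^{-4}$. We put
\[
Q_n=K_n^2q,\quad P_n=K_n^2p,\quad\delta_n=Q_n\alpha-P_n,\quad N_n=1/\delta_n,\quad K_{n+1}=\lceil N_n^{15}\rceil,
\]
as well as $\eps_n=1/K_n$, $\eta_n=N_{n-1}/N_n$ and $s_n=N_n^{1/4}$. Then
\begin{equation}\label{e.scales}
N_{n-1}^{30}\leq K_n^2\leq N_n,\qquad K_n^2\leq|Q_n|\leq K_n^6\leq N_n^3,\qquad s_n\eta_n/\eps_n\to0\ .
\end{equation}
In particular, $\delta_n\leq\eta_n=o(\eps_n)$. Note that $|Q_n|$ is bounded by a power of $N_{n-1}$, whereas $N_n$ may be arbitrarily large. From now on, all statements refer to sufficiently large $n$, and constants $C,C_r$ do not depend on $n$ or on the time $k$.

We think of $t_n(x)=\{Q_nx\}$ as a clock which advances by $\delta_n$ in each step of the rotation. In $k$ steps, it completes
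\[
J_n(x,k)=\lfloor t_n(x)+k\delta_n\rfloor
\]
turns. To obtain functions which change only when the previous clock completes a turn, we use the linear flow on $\T^2$ in the direction $\omega=(\alpha,1)$. Let $\sigma_n=N_{n-1}\omega$ and
\begin{align*}
v_n&:\T^1\to\T^2,& v_n(x)&=(x,0)-t_{n-1}(x)\sigma_n,\\
\ell_n&:\T^2\to\R/K_n\Z,&\ell_n(x,z)&=Q_nx-P_nz.
\end{align*}
Then $\ell_n(\sigma_n)=\eta_n$, and $u_n=\ell_n\circ v_n$ is given by $u_n(x)=Q_nx-\eta_nt_{n-1}(x)$. On each interval of continuity of $t_{n-1}$, the map $u_n$ is affine, with slope between $|Q_n|/2$ and $2|Q_n|$ in modulus. As $(k\alpha,0)=k\omega$ in $\T^2$, we have
\begin{equation}\label{e.frozen}
v_n(x+k\alpha)=v_n(x)+J_{n-1}(x,k)\sigma_n,\qquad u_n(x+k\alpha)=u_n(x)+J_{n-1}(x,k)\eta_n\ .
\end{equation}

For a function $f$ on $\T^2$, let $\Delta_nf(v)=f(v)-f(v-\sigma_n)$. We call a sequence $(f_n)$ of smooth functions {\em moderate} if for every $r$ there is $C_r$ with $\|f_n\|_{\cC^r}\leq\exp(C_rN_{n-1}^{1/5})$. This holds, in particular, if each $\cC^r$-norm is bounded by a power of $K_n$.

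\begin{prop}\label{p.criterion}
Suppose that the functions $\vartheta_n\in\cC^\infty(\T^2,\R)$ satisfy the following.
\begin{itemize}
\item[(A1)] $\vartheta_n(v)=0$ whenever $\|\ell_n(v)\|\leq\eps_n$.
\item[(A2)] $(\Delta_n\vartheta_n)$ is uniformly bounded and moderate, and $\|\vartheta_n\|_{\cC^r}\leq\exp(C_rs_n)$ for all $r$.
\item[(A3)] For all $k\geq\eps_nN_n$,
\[
\lambda\big\{x\ \big|\ \|\vartheta_n(v_n(x+k\alpha))-\vartheta_n(v_n(x))\|\leq\eps_n^2\big\}\leq Ck\delta_n\ .
\]
\end{itemize}
Then the cocycle {\em(\ref{e.cocycle})} with $g_n=\rd{\vartheta_n\circ v_n}$ is realised by some $A\in\cC^\infty(\T^1,G)$.
\end{prop}

The cocycle is well-defined, since $\lambda\{g_n\circ R_\alpha\neq g_n\}\leq\delta_{n-1}$ by (\ref{e.frozen}). The proof occupies the rest of this section.

\subsection{The conjugacies}
Write $T_t=\exp(tY)$ and $D_s=\exp(sY_0)$. Apply Lemma~\ref{l.unipotent} to the ball $\mathcal B$ of radius $1+|Y|\sup_n\sup|\Delta_n\vartheta_n|$, and let $M=3L+4$. We divide $[0,\eps_n]$ into $M$ equal {\em cells of level $n$}, numbered $0,\ldots,M-1$. The cells $3i-2$, $i=1,\ldots,L$, will be the gates.

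Fix a smooth non-decreasing function $\kappa:\R\to[0,1]$ with $\kappa=0$ on $(-\infty,1/3]$ and $\kappa=1$ on $[2/3,\infty)$. Then $\kappa_{n,j}(t)=\kappa(Mt/\eps_n-j)$ rises from $0$ to $1$ in the middle third of cell $j$. For $v\in\T^2$ and $\tau=\{\ell_n(v)\}$, let
\begin{align*}
b_{n,i}(v)&=\kappa_{n,3i-3}(\tau)-\kappa_{n,3i-1}(\tau)\qquad(i=1,\ldots,L),\\
b_{n,0}(v)&=\kappa_{n,3L+1}(\tau)\,\kappa((1-\tau)/\eps_n),\\
\theta_n(v)&=\vartheta_n(v)+\kappa_{n,3L+2}(\tau)-\kappa_{n,3L+3}(\tau).
\end{align*}
These functions vanish for $\tau$ near $0$ and $1$, so they are smooth on $\T^2$. Define
\[
w_n=T_{\theta_n}\exp(s_nb_{n,0}Y_0)\exp(s_nb_{n,1}Y_1)\cdots\exp(s_nb_{n,L}Y_L):\T^2\to G\ .
\]
Then
\begin{equation}\label{e.values}
w_n(v)=\begin{cases}
\exp(s_nY_i)&\text{if $\tau$ is in cell }3i-2,\ 1\leq i\leq L,\\
\Id&\text{if $\tau$ is in cell }3L,\\
T_{\kappa_{n,3L+2}(\tau)}D_{s_n}&\text{if $\tau$ is in cell }3L+2,\\
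T_{\vartheta_n(v)}D_{s_n}&\text{if }\tau\in[\eps_n,1-\eps_n].
\end{cases}
\end{equation}
When $\tau$ ranges over an arc of length $\eta_n=o(\eps_n)$, either $w_n=T_{\theta_n}D_{s_n}$ throughout, with all $b_{n,i}$ constant, or $\theta_n$ and all but at most one of the $b_{n,i}$ vanish throughout. Consequently,
\begin{equation}\label{e.increment}
w_n(v)=\exp(\Xi_n(v))\,w_n(v-\sigma_n),\qquad\Xi_n=(\Delta_n\theta_n)Y+s_n\sum_{i=0}^L(\Delta_nb_{n,i})Y_i\ .
\end{equation}
By the mean value theorem, the $\cC^r$-norm of $\Xi_n-(\Delta_n\vartheta_n)Y$ is at most $C_r(s_n\eta_n/\eps_n)(|Q_n|/\eps_n)^r$. So (\ref{e.scales}) and (A2) show that $(\Xi_n)$ is moderate and takes values in $\mathcal B$.

We now distribute the increment (\ref{e.increment}) over the gates of the previous level. With $v=v_n(x)$, let
\begin{gather*}
W_n(x)=\exp(a_L(x)X_L)\cdots\exp(a_1(x)X_1)\,w_n(v-\sigma_n),\\
a_i(x)=\kappa_{n-1,3i-2}(t_{n-1}(x))\,c_i(\Xi_n(v))\ .
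\end{gather*}
By (\ref{e.word}) and (\ref{e.increment}),
\begin{equation}\label{e.W=w}
W_n(x)=w_n(v_n(x))\quad\text{if }\ t_{n-1}(x)\geq3L\eps_{n-1}/M\ \text{ or }\ \Xi_n(v_n(x))=0\ .
\end{equation}
For $t_{n-1}(x)$ near $0$, we have $W_n(x)=w_n(v_n(x)-\sigma_n)$. Since $v_n$ jumps by $\sigma_n$ when $t_{n-1}$ drops from $1$ to $0$, the two expressions continue each other, and $W_n:\T^1\to G$ is smooth.

If $t_n(x)$ is within $\delta_n$ of the middle third of a cell, then $\{u_n(x)\}$ and $\{u_n(x)-\eta_n\}$ both lie in this cell. For the cells $3i-2$ and $3L$, this gives $\Xi_n(v_n(x))=0$. For such $x$ we therefore have
\begin{equation}\label{e.gate}
W_n(x)=\exp(s_nY_i)\ \text{ (cell $3i-2$)},\qquad W_n(x)=\Id\ \text{ (cell $3L$)}.
\end{equation}

\subsection{Convergence}
Fix a large $n_0$, let $H_{n_0-1}=\Id$ and
\[
H_n=W_{n_0}\cdots W_n,\qquad A_n(x)=H_n(x+\alpha)H_n(x)^{-1}\qquad(n\geq n_0).
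\]
The derivative of $v_n$ is piecewise constant and $O(N_{n-1}^4)$. Together with (A2), this gives $\|W_n\|_{\cC^r}\leq\exp(C_rs_n)$. As $\sum_{i\leq n}s_i=O(s_n)$, we obtain
\begin{equation}\label{e.Hnorm}
\|H_n^{\pm1}\|_{\cC^r}\leq\exp(C_rs_n)\ .
\end{equation}

We compare $W_{n+1}$ at $x$ and $x+\alpha$. Let $t=t_n(x)$ and $v=v_{n+1}(x)$. If $t\geq1-\delta_n$, then both values equal $w_{n+1}(v)$ by (\ref{e.frozen}). Otherwise $v_{n+1}(x+\alpha)=v$, and at most one of the functions $\kappa_{n,3i-2}$ changes between $t$ and $t+\delta_n$. If one does, then those with larger $i$ vanish at both points. In all cases,
\begin{gather*}
W_{n+1}(x+\alpha)W_{n+1}(x)^{-1}=\exp\Big(\sum_{i=1}^Lp_{n,i}(x)X_i\Big),\\
p_{n,i}(x)=\big(\kappa_{n,3i-2}(t+\delta_n)-\kappa_{n,3i-2}(t)\big)\,c_i(\Xi_{n+1}(v))\ .
\end{gather*}
The $p_{n,i}$ are smooth, have disjoint supports and satisfy $\|p_{n,i}\|_{\cC^r}\leq\exp(C_rN_n^{1/5})$. On the support of $p_{n,i}$, we have $H_n=H_{n-1}\exp(s_nY_i)$ by (\ref{e.gate}). Hence (\ref{e.shrink}) yields
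\[
A_{n+1}=A_n\,H_n\exp\Big(\sum_ip_{n,i}X_i\Big)H_n^{-1}=A_n\exp Z_n,\qquad Z_n=e^{-s_n}\sum_ip_{n,i}\,H_{n-1}X_iH_{n-1}^{-1}\ .
\]
By (\ref{e.Hnorm}),
\[
\|Z_n\|_{\cC^r}\leq\exp\big(C_rN_{n-1}^{1/4}+C_rN_n^{1/5}-N_n^{1/4}\big)\ ,
\]
which is summable for every $r$. Thus $A_n$ converges to some $A\in\cC^\infty(\T^1,G)$, and
\begin{equation}\label{e.A=An}
A(x)=A_n(x)\quad\text{if }t_i(x)\geq\eps_i\text{ for all }i\geq n\ .
\end{equation}

\subsection{The invariant graph}
Let $\varphi=\varphi_{A,1}$, and let $\mu$ be any $\varphi$-invariant probability measure. It projects to $\lambda$. For $(x,y)\in\T^1\times\R$, put $y_n=H_n(x)^{-1}y$. This coordinate is preserved by the step $(x,y)\mapsto(x+\alpha,A(x)y)$ whenever $A(x)=A_n(x)$. Let
\[
E_n=\{x\mid t_{n-1}(x)\geq3L\eps_{n-1}/M,\ \|Q_nx\|\geq2\eps_n\}\ .
\]
Then $\lambda(E_n)\geq1-5\eps_{n-1}$, and (\ref{e.values}) and (\ref{e.W=w}) give
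\begin{equation}\label{e.recursion}
y_{n-1}=\vartheta_n(v_n(x))+D_{s_n}(y_n)\quad\text{for }x\in E_n\ .
\end{equation}
We first show that orbits rarely come close to the repelling point of $D_s$.

\begin{lem}\label{l.repeller}
The set $B_{n-1}=\{(x,y)\in\T^2\mid x\in E_n,\ \|y_{n-1}-1/2\|\leq\eps_n^2/2\}$ satisfies $\mu(B_{n-1})\leq C\eps_n^{1/3}\leq CN_{n-1}^{-5}$.
\end{lem}

\begin{proof}
Write $B=B_{n-1}$ and let $k\geq\eps_nN_n$. By (\ref{e.A=An}), we have $A=A_n$ at $x,\ldots,x+(k-1)\alpha$ for all $x$ outside a set of measure $\sum_{i\geq n}(\eps_i+k\delta_i)\leq Ck\delta_n$. For such $x$, the points $(x,y)$ and $\varphi^k(x,y)$ have the same coordinate $y_n$ modulo $1$. If both lie in $B$, then $x$ belongs to the set in (A3), by (\ref{e.recursion}). Hence $\mu(B\cap\varphi^{-k}B)\leq Ck\delta_n$.

Let $k_0=\lceil\eps_nN_n\rceil$ and $r=\lfloor\eps_n^{-1/3}\rfloor$. The sets $\varphi^{-ik_0}B$, $0\leq i<r$, have pairwise intersections of measure at most $Cr\eps_n$. So $1\geq r\mu(B)-Cr^3\eps_n$, which proves the lemma.
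\end{proof}

Call $(x,y)\in\T^1\times\R$ {\em $n$-good} if $x\in E_{n+1}$ and $\|y_n-1/2\|>\eps_{n+1}^2/2$. By (\ref{e.contraction}),
\begin{equation}\label{e.good}
|D_{s_n}(y_n)-\rd{y_n}|\leq2e^{-s_n}\eps_{n+1}^{-2}\leq e^{-s_n/2}\quad\text{at $n$-good points}.
\end{equation}
Let $\Gamma$ be the Borel set of points that are $n$-good for all large $n$. It is invariant under $y\mapsto y+1$. By Lemma~\ref{l.repeller} and the Borel-Cantelli Lemma, its projection to $\T^2$ has full measure for every invariant $\mu$. If $(x,y),(x,y')\in\Gamma$, then (\ref{e.recursion}) and (\ref{e.good}) give $\|y_{n-1}-y'_{n-1}\|\leq2e^{-s_n/2}$ for all large $n$. By (\ref{e.Hnorm}),
\[
\|y-y'\|\leq2\exp(Cs_{n-1}-s_n/2)\to0\ .
\]
The projection of $\Gamma$ is thus a measurable graph which carries all invariant measures. Hence $\varphi$ is uniquely ergodic.

Since $e^{-s_n/2}<\eps_n^2/2$, the same two formulas show that each point of $\Gamma$ satisfies $\rd{y_{n-1}}=g_n(x)+\rd{y_n}$ for all large $n$. Therefore the integers
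\[
\rd{y_n}+\sum_{i=n_0}^ng_i(x)
\]
are eventually equal to some $\zeta(x,y)$, and $\zeta(x,y+1)=\zeta(x,y)+1$. For almost every $x$, we have $A(x)=A_n(x)$ and $x+\alpha\in E_n$ for all large $n$. Then $(x,y)\in\Gamma$ implies $(x+\alpha,A(x)y)\in\Gamma$ and
\[
\zeta(x+\alpha,A(x)y)=\zeta(x,y)+\psi(x),\qquad\psi=\sum_{n\geq n_0}(g_n\circ R_\alpha-g_n)\ .
\]
If we define $\gamma$ by $(x,\gamma(x))\in\Gamma$ and $\zeta(x,\gamma(x))=0$, this says that $A(x)\gamma(x)=\gamma(x+\alpha)+\psi(x)$.

\subsection{Minimality}
It remains to show that $\mu$ has full support. The support is closed and invariant, so it suffices to show that it contains one whole fibre.

Consider the set of $x$ for which $t_n(x)$ lies in the closed middle third of cell $3L$. It is $1/|Q_n|$-periodic, and its components have length $\eps_n/(3M|Q_n|)\geq N_n^{-4}$. As $|Q_{n+1}|\geq N_n^{30}$, we can choose nested components $I_{n_0}\supseteq I_{n_0+1}\supseteq\ldots$, which shrink to a point $x_*$. On $I_{n-1}$ we have $H_{n-1}=\Id$ by (\ref{e.gate}), and hence $H_n=w_n\circ v_n$ by (\ref{e.W=w}).

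Let $c\in[0,1]$. On $I_{n-1}$, the affine map $u_n$ runs through all of cell $3L+2$ modulo $1$. By (\ref{e.values}), there is an interval $I'\subseteq I_{n-1}$ of length at least $\eps_n/(Cn|Q_n|)\geq N_n^{-4}$ on which $\{u_n\}$ lies in this cell and
\[
H_n(x)=T_{c(x)}D_{s_n}\quad\text{with }|c(x)-c|\leq1/n\ .
\]
On $I'$ we have $t_n\geq3L\eps_n/M$, so $\lambda(I'\setminus E_{n+1})\leq4\eps_{n+1}$. Since $4\eps_{n+1}+\mu(B_n)<N_n^{-4}$, the $n$-good points over $I'$ have positive $\mu$-measure. By (\ref{e.good}), they satisfy $\|y-c\|\leq1/n+e^{-s_n/2}$. Letting $n\to\infty$, we find that $(x_*,c)$ lies in the support. This completes the proof of Proposition~\ref{p.criterion}.\qed

\section{Discrete and Lebesgue spectrum: Proof of Theorem~\ref{t.main}(b) and (c)}\label{s.spectra}

We will ensure (A1) by means of the cut-off function $\beta_n(u)=\kappa(\|u\|/\eps_n-1)$. It vanishes for $\|u\|\leq\eps_n$ and equals $1$ for $\|u\|\geq2\eps_n$. For (A3), let $k\geq\eps_nN_n$. Outside a set of measure at most $7k\delta_n$, we have $3\eps_n\leq t_n(x)\leq1-k\delta_n-3\eps_n$. Since $J=J_{n-1}(x,k)$ satisfies $|J\eta_n-k\delta_n|\leq\eta_n$, we then get
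\begin{equation}\label{e.interior}
J\eta_n\geq\eps_n/2\qquad\text{and}\qquad2\eps_n\leq\{u_n(x)\}\leq\{u_n(x)\}+J\eta_n\leq1-2\eps_n\ .
\end{equation}

\subsection{Discontinuous eigenfunctions}\label{s.discrete}
Let $\vartheta_n=\beta_n(\ell_n)\{\ell_n\}/4$. Conditions (A1) and (A2) are clear. Under (\ref{e.interior}), the difference in (A3) equals $J\eta_n/4\in[\eps_n/8,1/4]$, so (A3) holds as well. All $g_n$ vanish. Hence there is a smooth $A$ which realises the zero cocycle, with some function $\gamma$.

The map $A'(x)=T_{x+\alpha}A(x)T_{-x}$ is $1$-periodic, and $\varphi_{A',1}$ is conjugate to $\varphi_{A,1}$ by $(x,y)\mapsto(x,y+x)$. The function $\gamma(x)+\{x\}$ shows that $A'$ realises $\psi(x)=\lfloor\{x\}+\alpha\rfloor$. Finally, $(x,j)\mapsto(\{x\}+j)/m$ is an isomorphism between $R_{\psi,m}$ and $R_{\alpha/m}$. So Theorem~\ref{t.main}(b) follows from Lemma~\ref{l.lift}.\qed

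\subsection{A cocycle with quadratic phases}
For part (c), we use the classical fact that functions with quadratic phase have small autocorrelations. For $u\in[0,K_n)$, let
\[
\Theta_n(u)=\frac{m}{2\eta_n}\big(\{u\}^2-\{u\}\big)+\frac{\lfloor u\rfloor}{K_n}\ ,
\]
and put $\vartheta_n=(\beta_n\Theta_n)\circ\ell_n$. The second summand will cancel most of the harmonics created by rounding.

Condition (A1) and the second part of (A2) are clear. The function $F(u)=\beta_n(u)(\{u\}^2-\{u\})$ satisfies $|F'|\leq C$, because its second factor is $O(\eps_n)$ wherever $\beta_n'\neq0$. Moreover,
\[
\frac{F(u)-F(u-\eta_n)}{\eta_n}=\int_0^1F'(u-t\eta_n)\,dt\ .
\]
Hence $(\Delta_n\vartheta_n)$ is uniformly bounded and moderate, however small $\eta_n$ is. Under (\ref{e.interior}), the difference in (A3) is $mJ\{u_n(x)\}$ plus a number that depends only on $n$ and $J$. For given $k$, there are at most two values of $J\geq1$. Since the distribution of $\{u_n\}$ has density at most $2$, they contribute a set of measure at most $8\eps_n^2$. So (A3) holds.

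From now on, let $g_n=\rd{\Theta_n\circ u_n}$. This differs from $\rd{\vartheta_n\circ v_n}$ on a set of measure $O(\eps_n)$. By Proposition~\ref{p.criterion}, the cocycle
\[
\psi=\sum_{n>n_1}(g_n\circ R_\alpha-g_n),
\]
whose cohomology class does not depend on $n_1$, is realised by a smooth map. By Lemma~\ref{l.lift}, it remains to prove that $V=V_l$ has Lebesgue spectrum of infinite multiplicity for $0<l<m$. Indeed, this implies that $R_{\psi,m}$ is ergodic and has the same eigenvalues as $R_\alpha$.

\subsection{Decay of correlations}
Fix $l$ and let $h(y)=e(l\rd y/m)$. For given $n$ and $j\geq1$, define a $K_n$-periodic function by
\[
F_j(u)=\begin{cases}h(\Theta_n(u+j\eta_n))\,\overline{h(\Theta_n(u))}&\text{if }\{u\}+j\eta_n<1,\\0&\text{otherwise.}\end{cases}
\]
Let $F_j^{\rm av}$ be its mean. Let $F_j^*$ be the supremum of $|\int_IF_j|$ over all intervals $I\subseteq[i,i+1]$, $i\in\Z$.

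\begin{lem}\label{l.chirp}
We have $\|(F_j^*)_{j\geq1}\|_{\ell^2}\leq C$ and $\|(F_j^{\rm av})_{j\geq1}\|_{\ell^2}\leq C(\eta_n^{1/4}+1/K_n)$.
\end{lem}

\begin{proof}
Write $\eta=\eta_n$ and $K=K_n$. Only $j<1/\eta$ contribute. The function $h(y)e(-ly/m)$ is $1$-periodic and of bounded variation, so
\[
h(y)=\sum_{p\in l/m+\Z}a_pe(py),\qquad a_p=\frac{\sin\pi p}{\pi p},\qquad\sum_pa_p^2=1\ ,
\]
with bounded convergence outside $\frac12+\Z$. We may therefore integrate term by term. Let $u=i+t$ with $0\leq i<K$ and $0\leq t<1-j\eta$. The term $(p,p')$ of $F_j(u)$ is $a_pa_{p'}\,e(di/K)\,e(\Phi(t))$, where $d=p-p'\in\Z$ and $\Phi$ is a polynomial, independent of $i$, with $\Phi''=md/\eta$.

If $d=0$, then $\Phi'=pmj$, and $pm$ is a non-zero integer. Hence the integral of $e(\Phi)$ over any interval is at most $1/j$ in modulus. The integral over $[0,1]$ vanishes, so that over $[0,1-j\eta]$ is also at most $j\eta$ in modulus.

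If $d\neq0$, van der Corput's second derivative estimate bounds the integral of $e(\Phi)$ over any interval by $C\sqrt{\eta/|d|}$. Further, $\sum_p|a_pa_{p-d}|\leq C\log(2|d|)/|d|$, and averaging over $i$ removes all $d\notin K\Z$. Summing over $d$, we obtain
\[
F_j^*\leq1/j+C\sqrt\eta\ ,\qquad|F_j^{\rm av}|\leq\min\{1/j,j\eta\}+C\sqrt\eta/K\ .
\]
As $\sum_j\min\{1/j,j\eta\}^2\leq C\sqrt\eta$, the lemma follows by summing the squares over $j<1/\eta$.
\end{proof}

\begin{lem}\label{l.correlation}
Let $f,f'$ be indicator functions of unions of components of the set $\{t_{n_1}<\delta_{n_1}\}$. Then $\|(\langle V^kf,f'\rangle)_{k\geq1}\|_{\ell^2}\leq CN_{n_1}^{-6}$, with $C$ independent of $n_1$, $f$ and $f'$.
\end{lem}

\begin{proof}
We have $\langle V^kf,f'\rangle=\int e(l\psi^{(k)}(x)/m)f(x+k\alpha)f'(x)\,dx$. Write $J_i=J_i(x,k)$. Where the integrand is non-zero, $J_{n_1}\geq1$. Since $\lambda\{J_i\geq1\}\leq k\delta_i$, almost surely only finitely many $J_i$ are non-zero. Thus $\langle V^kf,f'\rangle=\sum_{n>n_1}c_{k,n}$, where $c_{k,n}$ is the integral over
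\[
\Omega=\{x\mid J_{n-1}\geq1\text{ and }J_i=0\text{ for all }i\geq n\}\ .
\]
Fix $n$ and let $N=N_{n-1}$. It suffices to show that $\|(c_{k,n})_k\|_{\ell^2}\leq CN^{-6}$. The set $\Omega$ is empty for $k\geq N_n$, so let $k<N_n$.

On $\Omega$, the levels above $n$ do not contribute to $\psi^{(k)}$, by (\ref{e.frozen}). The integrand therefore equals
\begin{equation}\label{e.integrand}
\Psi(x)\,h\big(\Theta_n(u_n(x)+J_{n-1}\eta_n)\big)\,\overline{h(\Theta_n(u_n(x)))}\ ,
\end{equation}
where $\Psi(x)=f(x+k\alpha)f'(x)\prod_{n_1<i<n}e\big(l(g_i(x+k\alpha)-g_i(x))/m\big)$. Let $c'_{k,n}$ be the integral of (\ref{e.integrand}) over
\[
\Omega'=\{x\mid J_{n-1}\geq1\text{ and }\{u_n(x)\}+J_{n-1}\eta_n<1\}\ .
\]
If $t_n(x)$ and $t_n(x+k\alpha)$ are both at least $\eta_n$, then
\[
\{u_n(x)\}+J_{n-1}\eta_n=J_n+t_n(x+k\alpha)-\eta_nt_{n-1}(x+k\alpha)
\]
has integer part $J_n$. Hence $\lambda(\Omega\triangle\Omega')\leq2\eta_n+\sum_{i>n}k\delta_i\leq4\eta_n$. The differences $c_{k,n}-c'_{k,n}$, $k<N_n$, thus have $\ell^2$-norm at most $4\eta_n\sqrt{N_n}\leq4N^{-14}$.

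Counted with multiplicity, the affine pieces of $u_i$ meet at most $C|Q_i|$ unit intervals. On each of these, $\rd{\Theta_i}$ has at most $C/\eta_i$ jumps. So $g_i$ has at most $CN_i^4$ jumps. We can therefore cut $\T^1$ into at most $CN^4$ intervals $I$ on which $\Psi$ and $J_{n-1}$ are constant and $u_n$ is affine. An interval with $J_{n-1}=j\geq1$ contributes at most
\[
\Big|\int_IF_j(u_n(x))\,dx\Big|\leq\lambda(I)\,|F_j^{\rm av}|+\frac{CK_n}{|Q_n|}F_j^*
\]
to $|c'_{k,n}|$, as one sees by splitting $u_n(I)$ into full periods and one incomplete period. Since $|Q_n|\geq K_n^2$, we get
\[
|c'_{k,n}|\leq\sum_{j\geq1,\ |j-k/N|<1}\big(|F_j^{\rm av}|+CN^4K_n^{-1}F_j^*\big)\ .
\]
This sum has at most two terms, and each $j$ occurs for at most $2N+1$ values of $k$. By Lemma~\ref{l.chirp} and the bounds $\eta_n\leq N^{-29}$ and $K_n\geq N^{15}$,
\[
\|(c'_{k,n})_{k<N_n}\|_{\ell^2}\leq C\sqrt N\,\big(\eta_n^{1/4}+N^4/K_n\big)\leq CN^{-6}\ .\qedhere
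\]
\end{proof}

\subsection{Spectral type and multiplicity}
Fix $d\geq1$ and let $n_1$ be large. Divide the $|Q_{n_1}|$ components of $\{t_{n_1}<\delta_{n_1}\}$ into $d$ groups, each of measure at least $\delta_{n_1}/(2d)$, and let $f_1,\ldots,f_d$ be their indicator functions. We apply Lemma~\ref{l.correlation} to $(f_a,f_b)$ and, for negative times, to $(f_b,f_a)$. It shows that the measure with Fourier coefficients $\langle V^kf_a,f_b\rangle$ has a density $\rho_{ab}$ with
\[
\|\rho_{ab}-\langle f_a,f_b\rangle\|_{L^2}\leq C\delta_{n_1}^6\ .
\]

In particular, the absolutely continuous subspace of $V$ is non-zero. We now argue as in \cite{H}. Multiplication by $e(\pm x)$ conjugates $V$ to a scalar multiple of $V$, and hence preserves this subspace. The subspace is therefore $L^2(E)$ for a measurable set $E\subseteq\T^1$. As it is $V$-invariant, $E$ is $R_\alpha$-invariant and has full measure. So the spectrum of $V$ is purely absolutely continuous.

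By Chebyshev's inequality, outside a set of measure $O_d(\delta_{n_1}^{10})$ we have $|\rho_{ab}-\langle f_a,f_b\rangle|<\delta_{n_1}/(2d^2)$ for all $a,b$. There, the matrix $(\rho_{ab})$ is strictly diagonally dominant and has rank $d$, so the spectral multiplicity is at least $d$. The unitary equivalence class of $V$ does not depend on $n_1$. Letting $n_1\to\infty$ and then $d\to\infty$, we see that the multiplicity is infinite at Lebesgue-almost every point of the circle. This completes the proof of Theorem~\ref{t.main}.\qed

\section{Prescribed extensions: Proof of Theorem~\ref{t.prescribed}}\label{s.prescribed}

\subsection{Realisation of regular cocycles}
Since $\alpha$ is Diophantine, there is $b=b(\alpha)$ with $N_n\leq N_{n-1}^b$. Let $a=5(b+45)$ and suppose that $\psi$ is $a$-regular. The function
\[
S_n(x)=\sum_{0<j\leq N_nt_n(x)}\psi(x-j\alpha)
\]
satisfies $S_n(x+\alpha)-S_n(x)=\psi(x)$ unless $t_n(x)\geq1-\delta_n$. By telescoping, the cocycle (\ref{e.cocycle}) formed with the functions $S_n-S_{n-1}$ is cohomologous to $\psi$. In view of Proposition~\ref{p.criterion} and Lemma~\ref{l.lift}, it suffices to find $\vartheta_n$ which satisfy (A1)--(A3) and
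\begin{equation}\label{e.goal}
\rd{\vartheta_n\circ v_n}\equiv S_n-S_{n-1}\bmod m\quad\text{outside a set of measure }O(\eps_n)\ .
\end{equation}

For $v\in\T^2$, sum $\psi(x')$ over all times $t\in(0,N_n\{\ell_n(v)\}]$ at which $v-t\omega$ has the form $(x',0)$. Let $\Sigma_n(v)\in\{0,\ldots,m-1\}$ be the residue of this sum. Thus
\begin{equation}\label{e.Sigma}
\Sigma_n\big((x,0)-\varrho\,\omega\big)\equiv\sum_{\varrho<j\leq N_nt_n(x)}\psi(x-j\alpha)\quad\text{if }0\leq N_nt_n(x)-\varrho<N_n\ .
\end{equation}
Let $E=\{x\mid\|Q_nx\|\geq\eps_n\}$. Taking $\varrho=N_{n-1}t_{n-1}(x)$, we see that $\Sigma_n\circ v_n\equiv S_n-S_{n-1}$ on $E$.

Let $r_n=\exp(-N_{n-1}^{1/5})$. Define $\tilde\Sigma_n(v)$ as the average of $\Sigma_n(v+(t,0)+t'\omega)$ over $(t,t')\in[-r_n,r_n]^2$ with respect to a fixed smooth mollifier, rescaled to this square. The sequence $(\tilde\Sigma_n)$ is uniformly bounded and moderate. Therefore
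\[
\vartheta_n=\beta_n(\ell_n)\big(\tilde\Sigma_n+\{\ell_n\}/4\big)
\]
satisfies (A1) and (A2).

For $x\in E$, adding $(t,0)+t'\omega$ to $v_n(x)$ replaces $x$ by $x+t$ and $\varrho$ by $\varrho-t'$ in (\ref{e.Sigma}). The two limits of summation move by at most $N_n^4r_n$. As functions of $x\in\T^1$, they are uniformly distributed on $[0,N_{n-1})$ and $[0,N_n)$. So the range of $j$ changes only on a set of measure $O(N_n^4r_n)$. By regularity, the set on which one of the summands changes has measure $O(N_nN_{n-1}^{-a/5})$. Both bounds are $O(\eps_n^3)$, so
\[
\int_E|\tilde\Sigma_n-\Sigma_n|\circ v_n\,d\lambda\leq C\eps_n^3\ .
\]
By Markov's inequality, outside a set of measure $O(\eps_n)$ we have
\[
\big|\vartheta_n\circ v_n-\Sigma_n\circ v_n-\{u_n\}/4\big|\leq\eps_n^2\ .
\]
This implies (\ref{e.goal}). If this estimate holds at $x$ and $x+k\alpha$ and (\ref{e.interior}) is satisfied, then the difference in (A3) is, modulo $1$, within $2\eps_n^2$ of $J\eta_n/4\in[\eps_n/8,1/4]$. So (A3) holds as well, and part (a) is proved.\qed

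\subsection{An obstruction}
For $p\geq2$, let $\Pi_k^p(\psi)$ be the $\lambda\times\lambda$-measure of the set of pairs $(x,x')$ such that $\psi^{(i)}(x)\equiv\psi^{(i)}(x')\bmod p$ for at least $3k/4$ of the times $i=0,\ldots,k-1$.

\begin{lem}\label{l.complexity}
Suppose that $R_{\psi,p}$ is isomorphic over the base to a Lipschitz skew product homeomorphism $\varphi$ of $\T^2$ with an invariant measure $\mu$, not necessarily ergodic. Then $\Pi_k^p(\psi)\geq\exp(-k^{2/3})$ for all large $k$.
\end{lem}

\begin{proof}
The isomorphism provides $\zeta:\T^2\to\Z_p$ with $\zeta\circ\varphi^i(x,y)=\zeta(x,y)+\psi^{(i)}(x)$ almost surely. By Lusin's theorem, there are a compact set $U$ with $\mu(U)>15/16$ and $\rho>0$ such that $\zeta$ agrees at any two points of $U$ at distance at most $3\rho$. The set $U_k$ of points whose first $k$ iterates lie outside $U$ at most $k/8$ times has measure at least $1/2$.

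Let $r=\lceil\sqrt k\rceil$, and let $\Lambda\geq1$ be a Lipschitz constant of $\varphi$. Fix a $\rho\Lambda^{-r}$-dense set of at most $C\Lambda^r$ points in $\T^1$. The fibre maps are circle homeomorphisms, so each fibre can be cut into at most $Cr$ arcs whose images under $\varphi^0,\ldots,\varphi^{r-1}$ have length at most $\rho$. For a point $(x,y)$ with orbit $(x+i\alpha,y^i)$, record the following data: the value $\zeta(x,y)$, a point $\bar x$ of the dense set nearest to $x$, and for each $0\leq j<r$ the arc containing $(\bar x+jr\alpha,y^{jr})$. The number of possible records is
\[
Z\leq C\Lambda^r(Cr)^r\leq\exp(C\sqrt k\log k)\ .
\]
Two points with the same record stay within $3\rho$ of each other for $k$ steps. If both lie in $U_k$, their first coordinates form a pair counted by $\Pi_k^p$. The Cauchy-Schwarz inequality now gives $\Pi_k^p(\psi)\geq1/(4Z)$.
\end{proof}

To prove Theorem~\ref{t.prescribed}(b), we construct $\psi=\sum_n\psi_n$ inductively. Given $\psi_1,\ldots,\psi_{n-1}$, let $q=q_n$ be a large continued fraction denominator of $\alpha$ and $k=k_n=q^4$. Cut $[0,2/q)$ into $\lceil e^{q^3}\rceil$ equal intervals. Let $\psi_n$ take independent, uniformly distributed values in $\{0,\ldots,m-1\}$ on these intervals and vanish elsewhere. Put $\chi=\psi_1+\ldots+\psi_n$.

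Since $\alpha$ is Diophantine, for $(x,x')$ outside a set of measure $4ke^{-q^3}$ no two of the points $x+i\alpha$, $x'+i\alpha$, $0\leq i<k$, lie in the same small interval. Fix such a pair and let $d_i=\chi^{(i)}(x)-\chi^{(i)}(x')$. Any $q$ consecutive points of an orbit meet $[0,2/q)$. Hence, for each $0\leq i<q$, the variables $d_{i+jq}$, $1\leq j<q^3$, are independent and uniformly distributed modulo $m$.

Let $p>1$ divide $m$. If three quarters of all $d_i$ vanish modulo $p$, the same holds along one residue class modulo $q$. By Hoeffding's inequality, this has probability at most $qe^{-cq^3}$, with an absolute constant $c>0$. So the expectation of $\Pi_k^p(\chi)$ is at most $4ke^{-q^3}+qe^{-cq^3}$. As $k^{2/3}=q^{8/3}$, for large $q$ we can fix $\psi_n$ such that
\[
\Pi_k^p(\chi)<\tfrac12\exp(-k^{2/3})\quad\text{for all divisors $p>1$ of $m$}\ .
\]
The later summands change $\Pi_k^p$ by at most $4k\sum_{i>n}1/q_i$. If the $q_n$ grow fast enough, then $\psi$ is almost surely a finite sum, and $\Pi_{k_n}^p(\psi)<\exp(-k_n^{2/3})$ for all $n$ and all these $p$.

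By Lemma~\ref{l.complexity} with $p=m$, the extension $R_{\psi,m}$ has no Lipschitz model over the base. If it were not ergodic, then $\psi$ would be a coboundary modulo some divisor $p>1$ of $m$. In that case $R_{\psi,p}$ would be isomorphic over the base to $R_\alpha\times\Id$ with a measure on $p$ horizontal circles, which the lemma also excludes.

Finally,
\[
\lambda\{x\mid\psi(x+t)\neq\psi(x)\}\leq\sum_n\min\big\{4/q_n,\ 3e^{q_n^3}|t|\big\}\ .
\]
The terms with $e^{q_n^3}\leq|t|^{-1/2}$ contribute $O(|t|^{1/2})$. For the others, $q_n^3>\frac12|\log|t||$, so they contribute $O(|\log|t||^{-1/3})$. Hence $\psi$ is $\frac13$-regular, and Theorem~\ref{t.prescribed} is proved.\qed

\end{document}
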